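\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathbf c}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}

\title[The critical intermediate sum condition]{The Critical Intermediate Sum Condition for Reaction-Diffusion-Advection Systems with Discontinuous Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine exactly when quasi-positivity, mass control and an intermediate sum condition of order $r$ force global existence for reaction-diffusion-advection systems with bounded measurable coefficients in dimension $n$. Fitzgibbon, Morgan, Tang and Yin proved that $r<1+2/n$ suffices. We show that for $n\ge2$ the critical order $r=1+2/n$ suffices, without an entropy inequality, if and only if the weights in the structure conditions satisfy an explicit linear-algebraic criterion. The criterion covers two-species systems, the usual triangular structure, and all planar quadratic systems. In every remaining case, including $r>1+2/n$ in all dimensions and $r=3$ in dimension one, we construct mass conserving systems that blow up in finite time. The existence proof rests on a new energy functional of weak $L^p$ type.
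\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Problem setting}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain, and let $m\ge2$. For $i=1,\dots,m$ consider
\begin{equation}\label{Sys}
\begin{cases}
\pa_tu_i-\na\cdot(D_i(x,t)\na u_i)+\na\cdot(B_i(x,t)u_i)=F_i(x,t,u),&x\in\Omega,\ t>0,\\
u_i=0,&x\in\pa\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x),&x\in\Omega,
\end{cases}
\end{equation}
with bounded non-negative initial data. The coefficients are measurable and, for some $\lambda>0$ and every $T>0$,
\begin{equation}\label{coef}
\xi^\top D_i\xi\ge\lambda|\xi|^2,\qquad D_i\in L^\infty(\Omega\times(0,T)),\qquad B_i\in L^\infty(\Omega\times\R_+).
\end{equation}
For vectors in $\R^m$ we write $|z|=\sum|z_i|$ and $\one=(1,\dots,1)$, and inequalities are componentwise. The nonlinearity $F$ is measurable in $(x,t)$ and satisfies, for $u\in\R^m_+$:
\begin{enumerate}
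\item[(F1)] $F$ is locally Lipschitz in $u$, uniformly on $\Omega\times(0,T)$ for each $T$;
\item[(F2)] $F_i\ge0$ whenever $u_i=0$;
\item[(F3)] $\cc\cdot F\le K_1|u|+K_2$, where $\cc=(c_1,\dots,c_m)$ has positive entries;
\item[(F4)] $AF\le K_3(1+|u|^r)\one$, where $r>0$ and $A=(a_{ij})$ is lower triangular with non-negative entries and positive diagonal;
\item[(F5)] $F\le K_4(1+|u|^\ell)\one$ for some $\ell>0$.
\end{enumerate}
A \emph{solution} is a non-negative weak solution with $u_i\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$ that is bounded, on each compact time interval $[0,T]$ on which it is defined. The usual contraction argument gives a unique maximal solution. It is either global or blows up, that is, it becomes unbounded in finite time.

\subsection{State of the art and motivation}
Fitzgibbon, Morgan, Tang and Yin \cite[Theorem 1.1]{FMTY} proved that these assumptions give global existence when $r<1+2/n$. Sun, Tang and Yang \cite[Theorem 1.4]{STY} reached $r=1+2/n$, without drift, by assuming an entropy inequality, which bounds $\sum F_i(\log u_i+\mu_i)$ in terms of the entropy density. To our knowledge, these are the best results for measurable diffusion.

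More is known for constant diffusion coefficients. The intermediate sum condition (F4) may have order $1+4/(n+2)$ \cite{MT}, and order $3$ when $n=1$ \cite{YKSTZ}. Quadratic systems are globally solvable in every dimension \cite{CGV,So,FMT}. In the other direction, Pierre and Schmitt \cite{PS1,PS2} found blow-up for mass dissipating systems with superquadratic growth.

The order $1+2/n$ is the one for which the natural scaling preserves mass. This raises two questions for measurable diffusion. Does mass control alone suffice at this order? Can one go beyond it, as one can for constant diffusion? We answer both.

\subsection{Main results and key ideas}
The answer depends on which mass conserving reactions (F4) allows to run arbitrarily fast. These form the cone
\[
\RR=\{f\in\R^m:\ Af\le0,\ \cc\cdot f=0\}.
\]
\begin{definition}
A non-empty set $S\subset\{1,\dots,m\}$ is a \emph{cycle} if for each $i\in S$ there is $f\in\RR$, vanishing outside $S$, with $f_i<0$. The pair $(A,\cc)$ is \emph{acyclic} if it has no cycle.
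\end{definition}

\begin{theorem}\label{thm1}
Fix $\Omega$, $m$, $A$, $\cc$ and $r$. Every system \eqref{Sys} satisfying \eqref{coef} and \emph{(F1)--(F5)} has a global solution for all bounded non-negative initial data if and only if
\[
r<1+\frac2n,\qquad\text{or}\qquad r=1+\frac2n,\ \ n\ge2\ \text{ and $(A,\cc)$ is acyclic.}
\]
\end{theorem}

This is the combination of \cite[Theorem 1.1]{FMTY} with the next two theorems.

\begin{theorem}\label{thm2}
Let $n\ge2$. Assume \eqref{coef} and \emph{(F1)--(F5)} with $r=1+2/n$ and $(A,\cc)$ acyclic. Then \eqref{Sys} has a unique global solution. If moreover $D_i\in L^\infty(\Omega\times\R_+)$, and $K_1<0$ or $K_1=K_2=0$, then $\sup_{t\ge0}\|u(t)\|_{L^\infty(\Omega)}<\infty$.
\end{theorem}

\begin{theorem}\label{thm3}
In each case below there is a system \eqref{Sys} satisfying \eqref{coef} and \emph{(F1)--(F5)}, with $D_i=d_i(x,t)I$, $B_i=0$ and $\cc\cdot F=0$, that has a solution blowing up in finite time.
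\begin{enumerate}
\item[(i)] $r>1+2/n$, with $(A,\cc)$ arbitrary. One can take $1\le d_i\le\Lambda$ for any prescribed $\Lambda>1$, $F_i=0$ for $i\ge3$, and, with bounded $k_1,k_2\ge0$,
\[
c_1F_1=-c_2F_2=k_2(x,t)u_2^r-k_1(x,t)u_1^r.
\]
\item[(ii)] $r=1+2/n$, and $(A,\cc)$ has a cycle.
\item[(iii)] $n=1$ and $r=3$, with $(A,\cc)$ arbitrary. One can take $|F|\le C(1+|u|^3)$.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The pair $(A,\cc)$ is acyclic if $A=I$, since then $\RR=\{0\}$. It is acyclic if $m=2$, since then $f_2\ge0$ on $\RR$ and a singleton is never a cycle. It is also acyclic for the usual triangular structure $a_{ij}=c_j$ $(j\le i)$, since $f_{\max S}\ge0$ for every $f\in\RR$ supported in $S$.
\item Let $m=3$, $\cc=\one$, and let $A$ have rows $(1,0,0)$, $(2,1,0)$, $(1,1,1)$. Then $(-1,2,-1)$ and $(0,-1,1)$ lie in $\RR$, so $\{1,2,3\}$ is a cycle. Thus \cite[Theorem 1.1]{FMTY} as stated fails at $r=1+2/n$ in every dimension.
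\item By (i), quadratic systems can blow up for all $n\ge3$, even if the diffusion coefficients are uniformly close to $1$. By (iii), the cubic result of \cite{YKSTZ} does not extend to measurable diffusion.
\item In our examples $d_i$ and $F_i$ depend on $(x,t)$, as the hypotheses allow. We make no blow-up claim for autonomous systems.
\end{itemize}
\end{remark}

As in the $L^p$-energy method of \cite{FMTY}, the proof of Theorem \ref{thm2} uses a convex density adapted to both diffusion and reaction. Our density $\Phi$ is quadratic near zero and asymptotic to the mass at infinity. We follow the quantity
\[
\sup_{k>0}k^{1+\gamma}\int_\Omega\Phi(u/k)\,dx,
\]
which controls the weak $L^{1+\gamma}$ norm. At a maximizing level $k$, only a fraction $O(\gamma)$ of the mass has density comparable to $k$. For small $\gamma$, diffusion therefore dominates the critical reaction at that level.

For Theorem \ref{thm3} we prescribe the solution and then define $F$, as in \cite{PS1}. Switching between species with oscillating diffusivities produces a net inward flux, much as in models of molecular motors \cite{CHK}, and this drives a compactly supported core to a point. The core must be surrounded by a sufficiently dense halo, or the reactions at its edge would violate the growth conditions. In case (iii) the mass spent on the halo has to be recovered. For this we give two species mutually singular parabolic measures, by a parabolic version of the Beurling--Ahlfors extension \cite{BA}. That extension was used for elliptic measures in \cite{CFK}; see \cite{FK} for singular parabolic measures.

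\subsection{Structure of the paper}
Section \ref{sec:proofs} proves Theorems \ref{thm2} and \ref{thm3}. Section \ref{sec:app} applies Theorem \ref{thm2} to planar population models. The constructions of $\Phi$ and of the one-dimensional coefficients are postponed to Section \ref{sec:tech}.

\section{Proofs}\label{sec:proofs}
Replacing $u_i$ by $c_iu_i$ preserves the form of the hypotheses and the cycles, so we assume $\cc=\one$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. We fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\subsection{Systems of critical order: Proof of Theorem \ref{thm2}}
\begin{lemma}\label{Phi}
Let $(A,\one)$ be acyclic and $\Lambda\ge\lambda$. There are $\delta\in(0,2/n)$ and $\Phi\in C^\infty(\R^m_+)$, with $\Phi(0)=0$ and $\na\Phi(0)=0$, such that the following holds for $z\in\R^m_+$. For all $\xi_i\in\R^n$ and all matrices $D_i$ with ellipticity constant $\lambda$ and norm at most $\Lambda$,
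\begin{equation}\label{Hess}
|\na^2\Phi(z)|\le\frac{C}{(1+|z|)^{2+\delta}},\qquad
\sum_{i,j}\pa_{ij}\Phi(z)\,\xi_j\cdot D_i\xi_i\ge\frac{c\sum_i|\xi_i|^2}{(1+|z|)^{2+\delta}}.
\end{equation}
Moreover, there are $\alpha\ge0$ and $y\in\R^m_+$ with
\begin{equation}\label{Grad}
\na\Phi(z)=\alpha\one+A^\top y,\qquad \alpha\le C\min\{|z|,1\},\qquad |y|\le C\min\{|z|,|z|^{-1-\delta}\}.
\end{equation}
\end{lemma}
The proof is in Section \ref{sec:tech}. Taking $D_i=\lambda I$ in \eqref{Hess} and integrating along rays gives
\begin{equation}\label{size}
\Phi(z)\asymp\min\{|z|^2,|z|\},\qquad z\cdot\na\Phi(z)-\Phi(z)\asymp\min\{|z|,1\}^2.
\end{equation}

\begin{proposition}\label{La}
Under the assumptions of Theorem \ref{thm2}, let $u$ be a solution on $[0,T)$, $T\le\infty$. Suppose that $\|D_i\|\le\Lambda$ and $\int_\Omega|u|\,dx\le M$ on this interval, with $M\ge1$. Then $u\in L^\infty(0,T;L^a(\Omega))$ for some $a>1$.
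\end{proposition}
\begin{proof}
For $\gamma\in(0,1/2]$ and $k_0\ge1$, to be chosen, put
\[
E(k,t)=k\int_\Omega\Phi(u/k)\,dx,\qquad \E(t)=\sup_{k>0}k^\gamma E(k,t).
\]
The constants $c,C$ below do not depend on $M$, $\gamma$ or $k_0$. By \eqref{size}, $E\le C_0M$ for some $C_0\ge1$, and $E\le C\|u\|_{L^2}^2/k$. Let $\E_0=C_0Mk_0^\gamma$. If $\E(t)>\E_0$, the supremum is attained. On a compact time interval, all such maximizers lie in a fixed interval $[k_0,k_1]$.

\smallskip
\emph{Step 1: The time derivative.} Since $u$ is bounded on compact time intervals and $\na\Phi(0)=0$, we may test \eqref{Sys} with $\pa_i\Phi(u/k)$. This gives
\begin{equation}\label{dE}
\pa_tE=-\frac1k\int_\Omega\sum_{i,j}\pa_{ij}\Phi(u/k)\na u_j\cdot(D_i\na u_i-u_iB_i)+\int_\Omega\na\Phi(u/k)\cdot F.
\end{equation}
The right side is continuous in $k\in[k_0,k_1]$ and dominated by a locally integrable function of $t$. Hence $t\mapsto E(\cdot,t)$ is absolutely continuous and a.e.\ differentiable with values in $C([k_0,k_1])$, and $\max\{\E,\E_0\}$ is locally absolutely continuous. For a.e.\ $t$ with $\E(t)>\E_0$ and every maximizer $k$, we have $\E'(t)=k^\gamma\pa_tE(k,t)$, because $\E-k^\gamma E(k,\cdot)$ has a minimum at $t$. Fix such $t$ and $k$. We will show that $\pa_tE(k,t)\le0$.

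\smallskip
\emph{Step 2: Consequences of maximality.} Set
\[
v=|u|/k,\qquad \mu(s)=\int_\Omega\min\{v,s\}^2,\qquad \mu=\mu(1),\qquad \nu=k\mu.
\]
At the maximizer, $\gamma E=-k\pa_kE$. So \eqref{size} gives
\begin{equation}\label{nu}
\nu\asymp\gamma E,\qquad \nu\le C\gamma M.
\end{equation}
Let $0<s<1$. By \eqref{size}, $E$ is non-increasing in its first argument, and $-\pa_kE\ge c\mu(s)/s^2$ at levels below $sk$. Using maximality again,
\[
\frac{ck\mu(s)}s\le E(sk/2,t)-E(sk,t)\le\big((2/s)^\gamma-1\big)E(k,t)\le2\gamma(2/s)^{1/2}E(k,t).
\]
Thus $\mu(s)\le Cs^{1/2}\mu$. Fix $s$, independently of $M$ and $\gamma$, so that $\mu(s)\le\mu/4$. The function $g=(\min\{v,1\}-s)_+\in H_0^1(\Omega)$ satisfies $\int g^2\ge\mu/4$ and $|\{g>0\}|\le\mu/s^2$. The Faber--Krahn inequality yields
\begin{equation}\label{FK}
k\int_\Omega\frac{|\na v|^2}{(1+v)^{2+\delta}}\ge ck\int_\Omega|\na g|^2\ge ck\mu^{1-2/n}=ck^{2/n}\nu^{1-2/n}.
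\end{equation}

\smallskip
\emph{Step 3: The sign.} By \eqref{Hess}, Young's inequality and \eqref{FK}, the first term in \eqref{dE} is at most $-ck^{2/n}\nu^{1-2/n}+C\nu$. By \eqref{Grad}, (F3) and (F4),
\[
\na\Phi(u/k)\cdot F\le C\min\{v,1\}(1+kv)+Ck^{1+2/n}\min\{v^{2+2/n},v^{2/n-\delta}\}.
\]
Since $\E(t)>1$, we have $1/k\le E$. So the first term on the right has integral at most $C(M/k+E)\le CME\le CM\nu/\gamma$.

For the second term we use $n\ge2$, which gives $0<2/n-\delta<1$. H\"older's inequality on $\{v>1\}$, a set of measure at most $\mu$, bounds its integral by
\[
Ck^{1+2/n}\big(\mu+(M/k)^{2/n-\delta}\mu^{1-2/n+\delta}\big)\le Ck^{2/n}\big(\nu+M\nu^{1-2/n+\delta}\big).
\]
Altogether,
\[
\pa_tE\le-k^{2/n}\nu^{1-2/n}\Big[c-C\nu^{2/n}-CM\nu^\delta-CM\gamma^{-1}(\nu/k)^{2/n}\Big].
\]
By \eqref{nu}, the bracket is positive if we choose first $\gamma$ small and then $k_0$ large.

It follows that $\E(t)\le\max\{\E(0),\E_0\}$. By \eqref{size}, $|\{|u(t)|>k\}|\le C\E(t)k^{-1-\gamma}$ for all $k>0$. The claim follows with $a=1+\gamma/2$.
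\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use two results of \cite{FMTY}. First, (F1)--(F3) bound the $L^1$ norm on finite time intervals, and uniformly in time if $K_1<0$ or $K_1=K_2=0$ (Lemmas 2.2 and 2.6 there). Second, under \eqref{coef}, (F1), (F2), (F4) and (F5), a solution in $L^\infty(0,T;L^a(\Omega))$ with $r<1+2a/n$ is bounded on $\Omega\times(0,T)$; here $T=\infty$ is allowed if the $D_i$ are globally bounded (Theorem 1.3 there and its proof). Proposition \ref{La} supplies such an $a$. This excludes blow-up and gives the uniform bound.
\end{proof}

\subsection{Self-similar concentration: Proof of Theorem \ref{thm3}(i),(ii)}
Assume $0\in\Omega$. We work on a short interval $[-T,0)$, with blow-up at $t=0$, and write $P_i=\pa_t-\na\cdot(d_i\na)$, where $d_i$ is measurable and lies between two positive constants. For such operators we use the maximum principle, the interior and boundary H\"older estimates, and Harnack's inequality \cite{LSU,Mo}. We also use the two-sided Gaussian bounds for the fundamental solution \cite{Ar}.

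\begin{lemma}\label{real}
Let $\mathcal O$ be a ball with $\overline{\mathcal O}\subset\Omega$. Let $P_iu_i=f_i$ weakly in $\R^n\times[-T,0)$, with $u$ and $f$ bounded away from $t=0$. Suppose that $u$ is unbounded, but is bounded from below and bounded outside $\mathcal O$. Suppose also that $f=0$ outside $\mathcal O$ and
\[
\one\cdot f=0,\qquad Af\le C(1+|u|^r)\one,\qquad |f|\le C(1+|u|^\ell).
\]
Then there is $F$ satisfying \emph{(F1)--(F5)}, $\one\cdot F=0$ and $|F(x,t,z)|\le C(1+|z|^\ell)$, such that \eqref{Sys} with $D_i=d_iI$ and $B_i=0$ has a solution $\hat u$ that blows up. Moreover, $P_i\hat u_i=f_i$, and $\hat u_i\ge|u_i|+2$ in $\mathcal O$.
\end{lemma}
\begin{proof}
Let $\hat u_i$ solve $P_i\hat u_i=f_i$ in $\Omega$, with zero boundary values and constant initial value $H$. Then $\hat u_i=u_i+g_i+Hh_i$, where $g_i$ and $h_i$ solve the homogeneous equation. The function $g_i$ has data $-u_i$ and is bounded. The function $h_i$ has initial value $1$ and zero boundary values, so $h_i\ge c$ near $\overline{\mathcal O}$ by Harnack's inequality. For large $H$ we get $\hat u_i\ge|u_i|+2$ near $\overline{\mathcal O}$, and $\hat u_i\ge0$ elsewhere by the maximum principle. Define
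\[
F(x,t,z)=f(x,t)\,\chi\Big(\frac{2|z|}{|\hat u(x,t)|}\Big)\prod_{j=1}^m\chi(z_j)\quad\text{for }x\in\mathcal O,
\]
and $F=0$ otherwise. Then $F(x,t,\hat u)=f$, and $F=0$ if some $z_j=0$. Where $F\ne0$ we have $\max\{2,|u|\}\le|\hat u|\le2|z|$. This gives (F1) and the stated bounds. Finally, set $F=0$ and $d_i=1$ for $t\ge0$, and shift time.
\end{proof}

We now build the core. Let $J:[0,1]\to\R^m$ be Lipschitz, with $\one\cdot J=0$, $J=0$ on $[0,1/4]$ and $J(1)=0$. Given $\Lambda>1$, let $\bar d_i=\Lambda$ where $J_i<0$, and $\bar d_i=1$ elsewhere. For $\eps\in\{0,1/2\}$ put
\[
h_i(s)=\eps\int_0^s\frac{\tau\,d\tau}{\bar d_i(\tau)},\qquad
U_i(s)=e^{h_i(s)}\int_s^1e^{-h_i(\tau)}\tau^{1-n}\frac{J_i(\tau)}{\bar d_i(\tau)}\,d\tau.
\]
For $s>1$ set $J=U=0$ and $\bar d_i=1$. Then $U$ is Lipschitz and
\begin{equation}\label{flux}
s^{n-1}(\eps sU_i-\bar d_iU_i')=J_i.
\end{equation}

\begin{lemma}\label{core}
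\emph{(a)} For every $\Lambda>1$ there is $J$ such that $U_1,U_2>0$ on $[0,1)$ and $J_i=U_i=0$ for $i\ge3$.

\emph{(b)} If $S$ is a cycle, there are $J$ and $\Lambda$ such that $J'\in\RR$ on $(1/2,1)$, $U_i>0$ on $[0,1)$ for $i\in S$, and $J_i=U_i=0$ for $i\notin S$.
\end{lemma}
\begin{proof}
On $[1/4,1]$ the weight $g_i(\tau)=e^{-h_i(\tau)}\tau^{1-n}$ is Lipschitz and comparable to $1$, with constants depending only on $n$.

(a) Take $J_1=-J_2=\chi(4s)(1-s)\sin(N\log(1-s))$, with $N\ge1$. For $i=1,2$ we have $\int_s^1g_i|J_i|\ge c(1-s)^2$ uniformly in $N$. Integration by parts gives $|\int_s^1g_iJ_i|\le C(1-s)^2/N$. Since
\[
2J_i/\bar d_i=(1-\Lambda^{-1})|J_i|+(1+\Lambda^{-1})J_i,
\]
it suffices to take $N$ large.

(b) For $i\in S$ choose $f^i\in\RR$ supported in $S$ with $f^i_i<0$. Let $i_2,i_3,\dots$ run periodically through $S$, and set
\[
J(s)=-\chi(4s)\sum_{l\ge2}\theta^l\chi\big(2^l(1-s)\big)f^{i_l},\qquad 0<\theta\le\tfrac12.
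\]
Then $J$ is Lipschitz, and $J'\in\RR$ on $(1/2,1)$. On the interval $2^{-l}\le1-s\le2^{1-l}$,
\[
J=-\theta^l\chi(2^l(1-s))f^{i_l}+O(\theta^{l+1}).
\]
For small $\theta$, therefore, $J_{i_l}\ge c\theta^l$ on a fixed fraction of this interval. By periodicity, $\int_s^1(J_i)_+\ge c\int_s^1|J|>0$ for all $i\in S$ and $s<1$. Now take $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i),(ii)]
Use Lemma \ref{core}(a) in case (i) and Lemma \ref{core}(b) in case (ii), with $\eps=1/2$. Let $\rho=|t|^{1/2}$, $s=|x|/\rho$, $d_i=\bar d_i(s)$ and $\tilde u=\rho^{-n}U(s)$. By \eqref{flux},
\[
P_i\tilde u_i=\rho^{-n-2}s^{1-n}J_i'(s)
\]
in the weak sense. Let $\alpha(t)=1+|t|^\eta$ with $0<\eta<n/2$. Let $z_i\ge0$ solve $P_iz_i=-\alpha'\tilde u_i$ in $\R^n\times(-2T,0)$ with zero initial value, and put $u=\alpha\tilde u+z$. Then $f_i:=P_iu_i=\alpha P_i\tilde u_i$. Thus $f$ is supported in $|x|\le\rho$, $\one\cdot f=0$, and $|f|\le C\rho^{-n-2}$.

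The mass of $\tilde u_i$ is constant, so the source $-\alpha'\tilde u_i$ is integrable. By the upper Gaussian bound, $u$ is bounded outside $\mathcal O=\{|x|<2\sqrt T\}$. Now let $U_i\not\equiv0$ and $t\ge-T$. Apply the lower Gaussian bound to the part of the source emitted during $(2t,3t/2)$, which has mass at least $c|t|^\eta$. We obtain
\begin{equation}\label{floor}
u_i\ge z_i\ge c\rho^{2\eta-n}\qquad\text{for }|x|\le\rho.
\end{equation}

In case (i), choose $\eta$ with $r(n-2\eta)\ge n+2$. Then $|f|\le C\min\{u_1,u_2\}^r$, and Lemma \ref{real} gives $\hat u$. The rates $k_2=(f_1)_+/\hat u_2^r$ and $k_1=(-f_1)_+/\hat u_1^r$, set to zero where $f=0$, are bounded. So $\hat u$ also solves the system with the nonlinearity stated in (i), which satisfies (F1)--(F5).

In case (ii), take $\eta=n/4$. For $s>1/2$ we have $Af\le0$. For $s\le1/2$ we have $|u|\ge c\rho^{-n}$, so $|f|\le C|u|^{1+2/n}$. By \eqref{floor}, $|f|\le C|u|^{2+4/n}$ everywhere. Lemma \ref{real} applies.
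\end{proof}

\subsection{Cubic systems in one dimension: Proof of Theorem \ref{thm3}(iii)}
It suffices to treat two species and to set the other components of $u$ and $f$ to zero. In this subsection $\rho=|t|$. All functions will be even in $x$, so we work on $x>0$. The next lemma is proved in Section \ref{sec:tech}.

\begin{lemma}\label{sing}
For $i=1,2$ there are measures $\omega_i$ on $\R$ and smooth positive functions $a_i,\phi_i$ on $(0,\infty)\times\R$ with the following properties, where $\omega_i(t,x):=\omega_i([t-x^2,t+x^2])$:
\begin{gather}
\omega_i(t,2x)\le C\omega_i(t,x),\qquad \min_{i=1,2}\frac{\omega_i(t,y)}{\omega_i(t,X)}\le C\Big(\frac yX\Big)^{24}\quad(0<y\le X\le1),\label{om}\\
\pa_t\phi_i+\pa_x(a_i\pa_x\phi_i)=0,\qquad a_i\asymp1,\qquad x|\pa_xa_i|+x^2|\pa_ta_i|\le C,\label{ai}\\
\phi_i\asymp x\pa_x\phi_i\asymp\omega_i(t,x)/x,\qquad |\pa_t\phi_i|\le C\phi_i/x^2.\label{phii}
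\end{gather}
\end{lemma}

\subsubsection{The diffusion coefficients}
Take $J,U,\bar d_i$ from Lemma \ref{core}(a) with $n=1$, $\eps=0$ and $\Lambda=2$. Redefine $\bar d_1=2$ and $\bar d_2=1$ on $[0,1/4]$. Since $U$ is constant there, \eqref{flux} still holds. For a large constant $L$, set
\[
d_i(x,t)=\bar d_i(x/\rho)\quad(x<\rho),\qquad d_i(x,t)=a_i(x+L\rho,t)\quad(x>\rho).
\]
Let $\sigma_i(s)=\kappa_i\int_0^s(2-\tau)\bar d_i(\tau)^{-1}d\tau$, with $\kappa_i>0$ chosen so that $\sigma_i(1)=1$. With $b_i(t)=\phi_i((1+L)\rho,t)$, define
\[
\psi_i(x,t)=b_i(t)\sigma_i(x/\rho)\quad(x\le\rho),\qquad \psi_i(x,t)=\phi_i(x+L\rho,t)\quad(x\ge\rho).
\]
We claim that for large $L$ and $\rho\le1/L$, in the sense of distributions on $x>0$,
\begin{equation}\label{super}
\pa_t\psi_i+\pa_x(d_i\pa_x\psi_i)\le0.
\end{equation}
For $x>\rho$ the left side is $-L\pa_x\phi_i<0$. For $x<\rho$ it is at most $b_i\rho^{-2}(CL^{-2}+C\rho-\kappa_i)$, by \eqref{phii}. At $x=\rho$ the function $\psi_i$ is continuous, and $d_i\pa_x\psi_i$ jumps from $\kappa_ib_i/\rho$ down to a value at most $Cb_i/(L\rho)$. This proves \eqref{super}.

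Fix $L$. Note that $\psi_i$ vanishes at $x=0$, increases in $x$, and is comparable to $\omega_i(t,x)/x$ for $x\ge\rho$.

\subsubsection{Construction of the halo}
The next lemma trades a source in a small box for a much smaller source in a large box. No boundary condition is imposed at $x=0$.

\begin{lemma}\label{packet}
Let $t_0<0$ be close to $0$, and let $y\ge2|t_0|$, $R\ge8$ and $X=Ry$, with $X^2\le|t_0|/8$. Let $e$ be supported in $Q=(0,y)\times(t_0,t_0+y^2)$, with $|e|\le y^{-2}$. Then there are $i\in\{1,2\}$ and functions $v,e'$ supported in $\{x\le X,\ |t-t_0|\le X^2\}$ such that
\[
P_iv=e+e'\ \text{ for }x>0,\qquad 0\le v\le C,\qquad v\ge1\ \text{ on }Q,\qquad |e'|\le CR^{-24}X^{-2}.
\]
\end{lemma}
\begin{proof}
Choose $i$ attaining the minimum in \eqref{om} at $t=t_0$. Let $W$ be the bounded solution of $P_iW=0$ on $x>0$ that vanishes for $t\le t_0-2y^2$ and has the following Lipschitz boundary values in $[0,1]$: they equal $1$ for $|t-t_0|\le y^2$ and $0$ for $|t-t_0|\ge2y^2$. The boundary H\"older estimate and Harnack's inequality give $W\ge c_0>0$ on $Q$.

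Let $P_iz=e$ with zero initial and boundary data. Then $|z|\le1$, so $|z|\le W/c_0$ on $Q$, and hence everywhere by the maximum principle. Thus $v^0=z+2W/c_0$ satisfies
\[
P_iv^0=e,\qquad 0\le v^0\le3W/c_0,\qquad v^0\ge1\ \text{ on }Q.
\]

Put $t_1=t_0+2y^2$ and $t_2=t_0+2X^2$. Comparison with a solution on the whole line, together with the Gaussian bounds, gives $W(x,t_1)\le Ce^{-x/y}$. Since $\rho\le y$ at these times, doubling gives $\psi_i(x,t_1)\le C(1+x/y)^C\omega_i(t_0,y)/y$. After $t_1$ the function $W$ vanishes at $x=0$, so \eqref{super} shows that $\int W\psi_i\,dx$ is non-increasing. Therefore
\[
c\,\omega_i(t_0,X)\min_{X\le x\le2X}W(x,t_2)\le\int_0^\infty W\psi_i\,dx\Big|_{t=t_1}\le C\omega_i(t_0,y).
\]
By \eqref{om} and Harnack's inequality,
\begin{equation}\label{small}
W\le CR^{-24}\qquad\text{for }X/4\le x\le2X,\ \ t\le t_0+3X^2/2.
\end{equation}
We now use the Carleson estimate \cite{Sa}: if $W\ge0$ solves $P_iW=0$ in $(0,2X)\times(t-X^2/4,t+X^2/2)$ and vanishes at $x=0$, then $W(x,t)\le CW(X/4,t+X^2/4)$ for $x\le X/4$. It extends the bound \eqref{small} to $x\le X/4$, $X^2/2\le t-t_0\le X^2$.

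Finally, let $v=\zeta v^0$, where $\zeta=\big(1-\chi(2x/X)\big)\big(1-\chi(2(t-t_0)/X^2)\big)$. Then
\[
e'=v^0\pa_t\zeta-2d_i\pa_x\zeta\,\pa_xv^0-v^0\pa_x(d_i\pa_x\zeta).
\]
For $X/4\le x\le2X$, \eqref{ai} gives $X|\pa_xd_i|+X^2|\pa_td_i|\le C$. By the interior gradient estimate and \eqref{small}, $|\pa_xv^0|\le CR^{-24}/X$ on the support of $\pa_x\zeta$. The bound for $e'$ follows.
\end{proof}

\begin{lemma}\label{halo}
Let $e$ be supported in $\{x\le\rho\le2T\}$, with $|e|\le K\rho^{-2}$. If $T$ is small, depending on $K$, there is $v=(v_1,v_2)$ on $x>0$, $-2T\le t<0$, such that $g_i:=P_iv_i$ satisfy $g_1+g_2=-e$ and
\begin{gather*}
v_i\ge-1,\qquad |v|\le C/\rho,\qquad \int_0^\infty|v|\,dx\le C,\qquad |g|\le C(1+|v|^3),\\
v_1+v_2\ge c/\rho-1\ \text{ for }x\le\rho,\qquad g=0\ \text{ and }\ |v|\le1\ \text{ for }x\ge\sqrt T.
\end{gather*}
The constants $c,C$ do not depend on $K$.
\end{lemma}
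\begin{proof}
Fix $\rho_0=2^{-j}T$ with $j\ge0$, and let $e_0$ be the restriction of $e$ to the time interval $I_0=[-2\rho_0,-\rho_0)$. For a large constant $R_0\ge8$, put
\[
R_l=R_0^{2^l},\qquad y_l=R_l\rho_0,\qquad h_l=R_l^{-5}/\rho_0.
\]
Thus $y_{l+1}=R_ly_l$ and $h_l^3\le h_ly_l^{-2}$. Let $l_*$ be the first index with $R_{l_*}\ge\rho_0^{-1/5}$. For small $T$ we have $l_*\ge1$, $y_{l_*}\le\rho_0^{3/5}$ and $h_{l_*}\le1$. Let $I_{l+1}$ be $I_l$ enlarged by $2y_{l+1}^2$ at both ends. Then $I_l\subset[-3\rho_0,-\rho_0/2]$ for $l\le l_*$.

We construct functions $e_l$ supported in $Q_l=(0,y_l)\times I_l$ with $|e_l|\le h_l^3$. The function $e_0$ has these properties if $T$ is small. Given $e_l$ with $l<l_*$, cover $I_l$ by consecutive intervals of length $y_l^2$. On each resulting box, apply Lemma \ref{packet} to $-e_l/h_l$ with $y=y_l$ and $R=R_l$. Multiply the function obtained by $h_l$, and assign it to the species $i$ given by the lemma. Let $v^l=(v_1^l,v_2^l)\ge0$ be the sum of these functions, and let $e_{l+1}$ be the sum of the remainders $h_le'$. Then
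\[
P_1v^l_1+P_2v^l_2=-e_l+e_{l+1}.
\]
The supports overlap at most $CR_l^2$ times. So the absolute values of the remainders add up to at most
\[
CR_l^2h_lR_l^{-24}y_{l+1}^{-2}=CR_l^{-31}\rho_0^{-3}\le h_{l+1}^3,
\]
provided $R_0$ is large. This closes the induction. We also have
\[
|v^l|\ge h_l\ \text{ on }Q_l,\qquad |v^l|\le CR_l^{-3}/\rho_0,\qquad \int_0^\infty|v^l|\,dx\le CR_l^{-1}.
\]

Let $v^+$ be the sum of the $v^l$ over $l<l_*$ and over $j$. At most three values of $j$ contribute at any time. Hence $\sum P_iv_i^+=-e+e_*$, where $|e_*|\le3$ and $e_*$ is supported in $x\le T^{3/5}$. For each $j$, the contribution to $|P_iv^+_i|$ is at most $2\sum_{l\le l_*}h_l^3\mathbb I_{Q_l}$, where $\mathbb I$ denotes the indicator function. The $h_l$ decay at least geometrically, $|v^+|\ge h_l$ on $Q_l$ for $l<l_*$, and $h_{l_*}\le1$. Therefore $|P_iv_i^+|\le C(1+|v^+|^3)$.

Finally, let $P_1z=e_*$ with zero boundary values and $z=0$ at $t=-3T$. For small $T$, both $|z|$ and $\int|z|\,dx$ are at most $1$. The pair $v=v^+-(z,0)$ has all the stated properties.
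\end{proof}

\subsubsection{Joining the core and the halo}
\begin{proof}[Proof of Theorem \ref{thm3}(iii)]
Let $s=x/\rho$ and $q(s)=\frac12|U(0)|s^2(1-\chi(8s))$. For a large constant $M$, define
\[
\tilde u_1=M\big(\rho^{-1}U_1(s)+q(s)\big),\qquad \tilde u_2=M\big(\rho^{-1}U_2(s)-q(s)\big).
\]
By \eqref{flux}, $|P_i\tilde u_i|\le CM\rho^{-3}$ and
\[
e:=P_1\tilde u_1+P_2\tilde u_2=M\rho^{-2}\big[(s|U|)'-q''\big].
\]
This function vanishes for $x<\rho/8$, and $\int_0^\infty e\,dx=0$. Let $v$ be given by Lemma \ref{halo}. Then $\tilde u+v$ conserves mass locally on $x>0$. It remains to modify $v$ near $x=0$, with constants independent of $M$.

In the region $0<x<\rho/8$ we have $d_1=2$ and $d_2=1$. Put $w=v_1+v_2$ and $p=2v_1+v_2$. The two properties of $e$ give $\pa_t\int_x^\infty w=-\pa_xp$ in this region. So there is a potential $\Theta$ with $\Theta_x=-\int_x^\infty w$ and $\Theta_t=p$. It satisfies
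\[
v_1=P_2\Theta,\qquad v_2=-P_1\Theta,\qquad P_1P_2\Theta=g_1.
\]
Fix $\varphi\in C_c^\infty(1/40,1/20)$ with integral $1$, and let $\theta(t)=\int\Theta(\rho s,t)\varphi(s)\,ds$. For $\rho/40\le x\le\rho/20$ and $t\ge-T$, Lemma \ref{halo} and the interior gradient estimate for the heat equation give
\[
\rho^{-1}|\Theta-\theta|+|\Theta_x|+\rho(|\Theta_{xx}|+|\Theta_t|)+\rho^2(|\Theta_{xxx}|+|\Theta_{xt}|)+\rho^3|g|\le C.
\]
Moreover,
\[
\theta'=\int(p-s\Theta_x)\varphi\,ds,\qquad \theta''=\int(p_t-2sp_x+s^2w)\varphi\,ds,
\]
where $p_t=(4v_1+v_2)_{xx}+2g_1+g_2$. Integration by parts gives $|\theta'|\le C/\rho$ and $|\theta''|\le C\rho^{-3}$.

For $x<\rho/8$ set
\[
\hat\Theta=\theta+\chi(40x/\rho)(\Theta-\theta),\qquad \hat v=(P_2\hat\Theta,-P_1\hat\Theta).
\]
Then $\hat v=v$ for $\rho/20<x<\rho/8$, and we set $\hat v=v$ for larger $x$. For $x<\rho/40$ we have $\hat v=(\theta',-\theta')$, so the even extension creates no source at $x=0$. In $x<\rho/8$, the bounds above and the Leibniz rule give
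\[
P_1\hat v_1=-P_2\hat v_2=P_1P_2\hat\Theta,\qquad |\hat v|\le C/\rho,\qquad |P_i\hat v_i|\le C\rho^{-3}.
\]

Let $u=\tilde u+\hat v$, extended evenly, and $f_i=P_iu_i$. Then $f_1+f_2=0$ on $\R$. Choose first $M$ large and then $T$ small, so that $u_i\ge1/\rho$ for $|x|\le\rho/8$. On all of $|x|\le\rho$ we then have $|u|\ge c/\rho-1$ and $|f|\le CM\rho^{-3}$. For $|x|>\rho$ we have $u=v$ and $f=g$. Hence $|f|\le C_M(1+|u|^3)$ everywhere, and $u$ is bounded from below. Lemma \ref{real} applies with $r=\ell=3$ and $\mathcal O=(-\sqrt T,\sqrt T)$.
\end{proof}

\section{Application to planar population models}\label{sec:app}
Consider species in a heterogeneous planar habitat, with Lotka--Volterra interactions
\[
F_i(x,t,u)=u_i\Big(\tau_i(x,t)+\sum_j\alpha_{ij}(x,t)u_j\Big),
\]
where $\tau_i$ and $\alpha_{ij}$ are bounded and measurable.
\begin{theorem}
Let $n=2$. Assume \eqref{coef} and $\alpha_{ij}+\alpha_{ji}\le0$ for all $i,j$. Then the solution of \eqref{Sys} is global. It is bounded uniformly in time if $\tau_i\le0$ and the $D_i$ are globally bounded.
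\end{theorem}
\begin{proof}
We have $\sum F_i\le\sum\tau_iu_i$ and $|F|\le C(1+|u|^2)$. Apply Theorem \ref{thm2} with $\cc=\one$ and $A=I$.
\end{proof}
An example is cyclic predation, $F_i=u_i(u_{i+1}-u_{i-1})$ for $i\in\mathbb Z/3$. No $F_i$ has a subquadratic upper bound, so \cite[Theorem 1.1]{FMTY} does not apply. The entropy inequality of \cite{STY} also fails: as $u\to(sN,N,0)$, the sum $\sum F_i(\log u_i+\mu_i)$ tends to $sN^2(\log s+\mu_1-\mu_2)$.

\section{Three technical lemmas}\label{sec:tech}
We first construct a building block for $\Phi$, and then prove Lemmas \ref{Phi} and \ref{sing}.

\begin{lemma}\label{G}
There are $\delta\in(0,2/n)$ and $G\in C^\infty(\R^m_+)$, with $G(0)=0$, such that $G$ satisfies \eqref{Hess} and
\begin{equation}\label{dG}
\pa_iG(z)\asymp\min\{|z|,1\},\qquad 1-\pa_iG(z)\asymp(1+|z|)^{-1-\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0<\eta<1$, $N\in\mathbb N$ and $\mathcal B=\{\eta^2,\eta^4,\dots,\eta^{2N}\}^m$. For $y\in(0,\infty)^m$ and $b\in\mathcal B$, put $Y_i(b)=b_i|\xi_i|/(b\cdot y)$. We claim that for $i\ne j$,
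\begin{equation}\label{cross}
\sum_{b\in\mathcal B}Y_iY_j\le\Big(\eta+\frac1{N\eta}\Big)\sum_{b\in\mathcal B}(Y_i^2+Y_j^2).
\end{equation}
We may assume $\xi_i,\xi_j\ne0$. Fix all coordinates of $b$ except $b_j$. As $b_j$ increases, $Y_i$ decreases, $Y_j$ increases, and $Y_j/Y_i$ is multiplied by $\eta^{-2}$ at each step. So this ratio lies in $(\eta,1/\eta)$ at no more than one point $b^*$ of the line. At the other points, $Y_iY_j\le\eta(Y_i^2+Y_j^2)$. At $b^*$, we have $Y_iY_j\le\eta^{-1}\min\{Y_i,Y_j\}^2$. By monotonicity, this squared minimum is at most the value of $Y_i^2+Y_j^2$ at each of the $N$ points of the line. Summing over all lines proves \eqref{cross}.

Now consider
\[
Q_\delta(y)=\sum_{b\in\mathcal B}(b\cdot y)^{-2-\delta}\sum_{i,j}b_ib_j\,\xi_j\cdot D_i\xi_i.
\]
Choose $\eta$ small and then $N$ large. By \eqref{cross},
\[
Q_0(y)\ge\frac\lambda2\sum_{b,i}Y_i^2\ge c|y|^{-2}\sum_i|\xi_i|^2.
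\]
Since $(b\cdot y/|y|)^{-\delta}\to1$ uniformly as $\delta\to0$, we get $Q_\delta(y)\ge c|y|^{-2-\delta}\sum|\xi_i|^2$ for small $\delta>0$.

By symmetry, $\kappa=\sum_bb_i(b\cdot\one)^{-1-\delta}$ does not depend on $i$. Define
\[
G(z)=|z|+\frac1{\delta\kappa}\sum_{b\in\mathcal B}\Big[\big(b\cdot(\one+z)\big)^{-\delta}-(b\cdot\one)^{-\delta}\Big].
\]
Its quadratic form in \eqref{Hess} is $(1+\delta)\kappa^{-1}Q_\delta(\one+z)$. Also,
\[
\pa_iG=\kappa^{-1}\sum_bb_i\Big[(b\cdot\one)^{-1-\delta}-\big(b\cdot(\one+z)\big)^{-1-\delta}\Big],
\]
which gives \eqref{dG}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Phi}]
Let $\mathcal F$ be a finite set of non-zero generators of the polyhedral cone $\{f:Af\le0,\ \one\cdot f\le0\}$. We first construct $\Phi$ with $\na\Phi\cdot f\le0$ for all $f\in\mathcal F$.

Since $A$ is lower triangular with positive diagonal, the first non-zero entry of each $f\in\mathcal F$ is negative. Acyclicity provides a second ordering. As $\{1,\dots,m\}$ is not a cycle, there is $i_1$ with $f_{i_1}\ge0$ on $\RR$. As the remaining indices do not form a cycle, one of them, $i_2$, satisfies $f_{i_2}\ge0$ on $\RR\cap\{f_{i_1}=0\}$. Continuing, we find an order $i_1,\dots,i_m$ in which the first non-zero entry of each $f\in\RR\setminus\{0\}$ is positive.

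For a positive vector $p$, write $G_p(z)=G(p_1z_1,\dots,p_mz_m)$. Put $p_j=\eps^j$ and $q_{i_j}=\eps^j$. By \eqref{dG}, the entries of $\na G$ are mutually comparable, and so are those of $\one-\na G$. Hence, for a small fixed $\eps$ and all $f\in\mathcal F$,
\begin{equation}\label{ends}
\na G_p(z)\cdot f\le-c\min\{|z|,1\},\qquad \big(\one-q+\na G_q(z)\big)\cdot f\le-c(1+|z|)^{-1-\delta}.
\end{equation}
The first inequality uses the first ordering. The second uses the second ordering if $f\in\RR$, and otherwise the fact that $\one\cdot f<0$ and $|q|$ is small. Letting $|z|\to\infty$ in the first and $z=0$ in the second gives $p\cdot f<0$ and $(\one-q)\cdot f<0$.

The vector $\beta=\one-p-q$ is positive, and by convexity $(p+s\beta)\cdot f\le-c$ for $0\le s\le1$. Let
\[
H(z)=\frac1N\sum_{l=1}^N2^lG_\beta(2^{-l}z).
\]
Then $\pa_iH=\beta_is_i$ with $s_i\in[0,1]$. By \eqref{dG}, $|\pa_iG-\pa_jG|\le C\min\{|z|,|z|^{-1}\}$, and summing over dyadic scales gives $|s_i-s_j|\le C/N$. Fix $N$ so large that $(p+\na H)\cdot f\le-c$ everywhere. For large $\kappa$, define
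\[
\Phi(z)=\kappa^{-2}G_p(\kappa^2z)+H(z)+\kappa^2G_q(\kappa^{-2}z).
\]
In the following three estimates the constants do not depend on $\kappa$.
\begin{itemize}
\item If $|z|\le1/\kappa$, then \eqref{ends} gives $\na\Phi\cdot f\le-c\kappa|z|+C|z|$.
\item If $1/\kappa\le|z|\le\kappa$, then $\na\Phi=p+\na H+O(1/\kappa)$, so $\na\Phi\cdot f\le-c+C/\kappa$.
\item If $|z|\ge\kappa$, the first two terms of $\Phi$ have gradient $\one-q+O(|z|^{-1-\delta})$. So \eqref{ends} gives $\na\Phi\cdot f\le(C-c\kappa^{1+\delta})|z|^{-1-\delta}$.
\end{itemize}
Fix $\kappa$ so that all three bounds are non-positive. Property \eqref{Hess} is preserved by positive diagonal changes of variables and by sums with positive weights, so $\Phi$ satisfies it.

By Farkas' lemma, $\na\Phi=\alpha\one+A^\top y$ with $\alpha\ge0$ and $y\ge0$. Since $A$ is non-negative with positive diagonal, $\alpha+|y|\le C|\na\Phi|\le C\min\{|z|,1\}$. This proves \eqref{Grad} for bounded $z$.

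For large $z$, the vector $\na\Phi-\one=O(|z|^{-1-\delta})$ lies in the cone generated by $\pm\one$ and the rows of $A$. By Carath\'eodory's theorem it is a non-negative combination of linearly independent generators, so its coefficients are $O(|z|^{-1-\delta})$. Adding $\one$ gives \eqref{Grad}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sing}]
Let $\sigma=8^{-24}$. On $[0,1]$, let $\omega_i$ be the law of a number with independent octal digits, distributed as follows. For $\omega_1$, the digits $1,2,3$ have probability $(1-5\sigma)/3$ each. For $\omega_2$, the digits $4,5,6$ have this probability. All other digits have probability $\sigma$. Extend both measures periodically.

The digits $0$ and $7$ have equal probability, so adjacent octal intervals of equal length have comparable measure. Hence $\omega_i$ is doubling, and for $x\le1$ the quantity $\omega_i(t,x)$ is comparable to the measure of an octal interval of length about $x^2$ containing $t$. For $x\ge1$ it is comparable to $x^2$. Each new digit multiplies the product of the two measures by at most $\sigma$, which proves \eqref{om}. Each new digit also multiplies each measure by at most $1/3$, so
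\begin{equation}\label{dim}
\omega_i(t,\eps x)\le C\eps^{\beta}\omega_i(t,x)\quad(0<\eps\le1),\qquad \beta=2\log_83>1.
\end{equation}

Drop the index $i$. Let $g(z)=\chi(z/\eps^2)-\chi(z)\ge0$, with $\eps$ small. Writing $z=(t-s)/x^2$, set
\[
\phi(x,t)=\int(t-s)^{-1/2}g(z)\,d\omega(s),\qquad q(x,t)=\frac x2\int(t-s)^{-3/2}g(z)\,d\omega(s).
\]
Differentiation under the integral gives $\pa_t\phi+\pa_xq=0$ and
\[
x^2\pa_x\phi=2\int z^{1/2}\big[\chi'(z)-\eps^{-2}\chi'(z/\eps^2)\big]d\omega(s)\ge c\,\omega(t,x)-C\eps^{-1}\omega(t,2\eps x).
\]
By \eqref{dim}, the right side is at least $c\,\omega(t,x)/2$ for a small fixed $\eps$. Doubling now gives
\[
x\phi\asymp x^2q\asymp x^2\pa_x\phi\asymp\omega(t,x).
\]
Each further derivative in $x$ or $t$ multiplies the upper bounds by $C/x$ or $C/x^2$, respectively. Thus $\phi$ and $a=q/\pa_x\phi$ satisfy \eqref{ai} and \eqref{phii}.
\end{proof}

\begin{thebibliography}{99}
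\bibitem{Ar} D.~G. Aronson, Bounds for the fundamental solution of a parabolic equation, \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.
\bibitem{BA} A. Beurling and L. Ahlfors, The boundary correspondence under quasiconformal mappings, \emph{Acta Math.} 96 (1956), 125--142.
\bibitem{CFK} L. Caffarelli, E. Fabes and C. Kenig, Completely singular elliptic-harmonic measures, \emph{Indiana Univ. Math. J.} 30 (1981), 917--924.
\bibitem{CGV} M.~C. Caputo, T. Goudon and A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, \emph{Anal. PDE} 12 (2019), 1773--1804.
\bibitem{CHK} M. Chipot, S. Hastings and D. Kinderlehrer, Transport in a molecular motor system, \emph{M2AN Math. Model. Numer. Anal.} 38 (2004), 1011--1034.
\bibitem{FK} E. Fabes and C. Kenig, Examples of singular parabolic measures and singular transition probability densities, \emph{Duke Math. J.} 48 (1981), 845--856.
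\bibitem{FMT} K. Fellner, J. Morgan and B.~Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, \emph{Ann. Inst. H. Poincar\'e C} 37 (2020), 281--307.
\bibitem{FMTY} W.~E. Fitzgibbon, J. Morgan, B.~Q. Tang and H.-M. Yin, Reaction-diffusion-advection systems with discontinuous diffusion and mass control, \emph{SIAM J. Math. Anal.} 53 (2021), 6771--6803. Numbering follows arXiv:2103.16863.
\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{MT} J. Morgan and B.~Q. Tang, Boundedness for reaction-diffusion systems with Lyapunov functions and intermediate sum conditions, \emph{Nonlinearity} 33 (2020), 3105--3133.
\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.
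\bibitem{PS1} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.
\bibitem{PS2} M. Pierre and D. Schmitt, Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth, \emph{Discrete Contin. Dyn. Syst.} 43 (2023), 1686--1701.
\bibitem{Sa} S. Salsa, Some properties of nonnegative solutions of parabolic differential operators, \emph{Ann. Mat. Pura Appl.} 128 (1981), 193--206.
\bibitem{So} P. Souplet, Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth, \emph{J. Evol. Equ.} 18 (2018), 1713--1720.
\bibitem{STY} C. Sun, B.~Q. Tang and J. Yang, Analysis of mass controlled reaction-diffusion systems with nonlinearities having critical growth rates, \emph{J. Evol. Equ.} 23 (2023); arXiv:2111.14529.
\bibitem{YKSTZ} J. Yang, A. Kostianko, C. Sun, B.~Q. Tang and S. Zelik, Non-concentration phenomenon for one dimensional reaction-diffusion systems with mass dissipation, arXiv:2205.02498.
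\end{thebibliography}
\end{document}
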